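\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{procedure}{Procedure}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\newcommand{\calP}{\mathcal P}
\newcommand{\calF}{\mathcal F}
\newcommand{\calC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\runex}{\paragraph{Running example (hourly pricing).}}

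\title{Optimal Finite-Sample Tests in Switchback Experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a switchback experiment with carryover, the null of no total treatment effect can be tested in finite samples by conditioning, at an unknown cost in power. We construct a test that is finite-sample valid under the same assumptions and that has the highest local asymptotic power of any valid test when the disturbances are Gaussian with an unknown spectral density. Its limiting power is the same for non-Gaussian disturbances. Under white noise, the section test of Liu and Zhong needs at least $k+1$ times as many periods when carryover spans $k$ blocks, and with unequal treatment probabilities no conditional randomization test is efficient. We also find the highest power attainable by any design together with any valid test. Under first-order autoregression and carryover of $m$ periods this power has a closed form. It is attained either by switching every $m+1$ periods or by switching very rarely.
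\end{abstract}

\section{Introduction}\label{sec:intro}

Platforms that cannot randomize individual users often randomize time instead. In a \emph{switchback experiment} the whole system moves between treatment and control, and the usual target is the \emph{total effect}, which compares permanent treatment with permanent control \citep{Bojinov2023}. If an assignment can influence outcomes for $m$ further periods, the null of no total effect says nothing about outcomes that follow a recent switch. The null is therefore not sharp, and Fisher's randomization test does not apply.

\citet[Theorem 3.1]{LiuZhong2026} obtain a finite-sample valid test by conditioning. They divide time into predetermined sections, keep those in which the assignment happens to be constant, and rerandomize the sections that are kept. They also compute the power of this conditional randomization test (CRT) for one statistic in a distributed-lag model. Their analysis leaves open how much power a valid test can have, and whether conditioning can deliver it.

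Our first result answers these questions. We give a test that is valid in finite samples under the assumptions of their Theorem 3.1, for every regular switchback design (Theorem~\ref{thm:valid}). In a model that contains theirs, its power against a local total effect $\tau$ is
\[
\Phi\bigl(\tau\sqrt{I_T}-z_{1-\alpha}\bigr)+o(1),
\]
where $I_T$ is the value of an explicit least-squares problem. With Gaussian disturbances, no valid test does better, even one that knows the model (Theorem~\ref{thm:envelope}). The test imputes no counterfactuals. It weights the outcomes so that each section contributes a score with mean exactly zero under the null, and then applies a finite-sample test for the means of independent bounded variables.

The second result measures the cost of conditioning (Theorem~\ref{thm:crt}). Under white noise and balanced assignment, if carryover spans $k$ blocks, the section CRT has efficiency at most $1/(k+1)$, whatever its sections and statistic. That loss can be removed by a sign-flip test. If the treatment probability differs from one half and $m\ge1$, however, \emph{every} CRT loses a fixed fraction of the information.

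The third result optimizes the design and the test together. We bound the power of every valid test under every design, including designs that adapt to past outcomes, and show that the bound is asymptotically sharp (Theorem~\ref{thm:design}). For AR(1) disturbances with coefficient $\rho$ and innovation variance $\sigma^2$, the optimal information per period is
\[
\frac1{4\sigma^2}\max\left\{(1-\rho)^2,\ \frac{(1-\rho^2)(1+\rho^{m+1})}{(m+1)(1-\rho^{m+1})}\right\}.
\]
The first value is attained by long constant sections, and the second by switching every $m+1$ periods (Theorem~\ref{thm:ar1}).

Two literatures are relevant. The first develops randomization tests for nulls that are not sharp \citep{Athey2018,Basse2019,Puelz2022,Zhong2024}. \citet{Puelz2022} and \citet{YanagiSei2022} study the power of particular conditioning schemes, and \citet{Gao2026} prove impossibility results for a different problem, that of testing an exposure model. We know of no earlier power envelope over all valid tests of the total-effect null. Several of our ingredients are borrowed. Choosing design-unbiased weights to minimize a model-based variance follows \citet{SussmanAiroldi2017}, and estimating them from a small pilot follows \citet{Bickel1982}. The final $p$-value is that of \citet{Gaffke2005}, whose validity was proved by \citet{VlassisThomas2026}; \citet{Ming2026} establish its efficiency for i.i.d.\ bounded data.

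The second literature concerns design. \citet{Bojinov2023} and \citet{Hu2026} minimize the worst-case error of the Horvitz--Thompson estimator over regular and renewal designs, respectively. \citet{GuoLiang2026} optimize Markov and cyclic designs for least squares with independent errors, and \citet{Wen2024} study how carryover and autocorrelation affect the best switching frequency. That alternation is good under positive autocorrelation is classical in linear models \citep{KieferWynn1984}; see also \citet{Matthews1987} on crossover trials. Our bound restricts neither the design nor the test, and the null leaves carryover unrestricted within $m$ periods.

Section~\ref{sec:setup} fixes notation and Section~\ref{sec:test} constructs the test. Sections~\ref{sec:power} and~\ref{sec:design} treat power and design, and Section~\ref{sec:conclusion} states what remains open. All proofs are in the appendix.

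\section{Setup and Notation}\label{sec:setup}

\subsection{The switchback design}

The assignment is $W\in\{0,1\}^T$, the potential outcomes are $Y_t(w)$, and we observe $Y_t=Y_t(W)$ for $t\in[T]=\{1,\dots,T\}$. A \emph{regular switchback design} divides $[T]$ into consecutive blocks and treats block $k$ with probability $q_k\in(0,1)$, independently across blocks.

We need less structure than this. A design has \emph{independent sections} if $[T]$ is divided in advance into intervals $A_1,\dots,A_J$, each longer than $m$, whose assignment vectors are independent with known laws. Pooling consecutive blocks of a regular design produces such sections. The set $F_j$ of \emph{focal periods} of section $j$ is $A_j$ without its first $m$ periods.

\subsection{Temporal interference and the null}

Write $d=m+1$, and set $w_t=w_1$ for $t<1$. The \emph{history} at $t$ is $w_{t-m:t}=(w_{t-m},\dots,w_t)$. The following combines Assumptions 2.1 and 2.2 of \citet{LiuZhong2026}.

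\begin{assumption}[No anticipation and limited carryover]\label{ass:carry}
$Y_t(w)$ depends on $w$ only through the history at $t$.
\end{assumption}

The null of no total effect is
\[
H_0:\qquad Y_t(\one_T)=Y_t(\zero_T)\quad\text{for all }t>m.
\]
A test $\varphi(W,Y)\in[0,1]$ is \emph{valid} at level $\alpha\in(0,1)$ if $\E\varphi\le\alpha$ for every fixed array of potential outcomes that satisfies Assumption~\ref{ass:carry} and $H_0$.

Call period $t$ \emph{pure} if its history is constant, and \emph{mixed} otherwise. Let $s_t(w)$ be $1$ for an all-treated history, $-1$ for an all-control history, and $0$ for a mixed one. The \emph{exposure} $H_t(w)$ is a symbol $*$ if $t$ is pure, and is the history itself if $t$ is mixed. Thus $H_0$ says that $Y_t(w)$ is a function of $H_t(w)$ for $t>m$. We omit the argument when it is $W$.

\section{A finite-sample test without imputation}\label{sec:test}

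\subsection{From conditioning to balanced weights}

A CRT restricts the assignments until the outcomes it uses cannot change. We instead use weights $a_t(W)$ that are \emph{balanced}:
\begin{equation}\label{eq:balance}
\E[a_t\mid H_t]=0 .
\end{equation}
Under $H_0$, such a weight times any function of $Y_t$ and $H_t$ has mean zero. This is true at mixed periods as well, and mixed outcomes help to remove serially correlated noise. Good weights come from projecting the following objects.

\begin{definition}[Contrast]
A \emph{contrast} is a map $x:\{0,1\}^T\to\mathbb R^T$ of the form $x_t(w)=s_t(w)/2+g_t(H_t(w))$, where the functions $g_t$ are arbitrary.
\end{definition}

Equivalently, $x_t$ is a function of the history whose values at $\one_d$ and $\zero_d$ differ by one. A contrast describes one way in which an array with unit total effect can differ from an array satisfying the null.

\subsection{Testing procedure}

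For $F\subseteq[T]$, a subscript $F$ denotes a subvector or principal submatrix, and $G_F^{-1}$ means $(G_F)^{-1}$. Let $[y]_M=\max\{-M,\min\{y,M\}\}$.

\begin{procedure}[Balanced score test]\label{proc:main}
Before assignment, fix the sections, a nonempty set $\calP$ of pilot sections, and a number $M>0$.
\begin{enumerate}
\item Let $N$ be the number of focal periods in the pilot. Let $\hat c(h)$ be the mean outcome over those with exposure $h$, or zero if there are none. Put
\[
\hat f(\omega)=\frac1T+\frac1N\sum_{j\in\calP}\Bigl|\sum_{t\in F_j}\{Y_t-\hat c(H_t)\}e^{it\omega}\Bigr|^2,
\]
and let $\hat\Gamma$ have entries $\hat\Gamma_{tt'}=(2\pi)^{-1}\int_{-\pi}^{\pi}\hat f(\omega)e^{-i(t-t')\omega}\,d\omega$.
\item For each $j\notin\calP$, find a contrast $x$ minimizing $\E[x_{F_j}^\top\hat\Gamma_{F_j}^{-1}x_{F_j}]$. The expectation is over the assignment of section $j$, with $\hat\Gamma$ held fixed. Set $a_{F_j}=\hat\Gamma_{F_j}^{-1}x_{F_j}$.
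\item Compute the scores and a bound on them,
\[
S_j=\sum_{t\in F_j}a_t\,[Y_t-\hat c(H_t)]_M,\qquad
B=M\max_{j\notin\calP}\max_w\sum_{t\in F_j}|a_t(w)|,
\]
where $w$ ranges over the support of the design.
\item With $E_0,E_1,\dots$ independent standard exponential variables, return
\begin{equation}\label{eq:pvalue}
\hat p=\pr^*\Bigl(\sum_{j\notin\calP}E_jS_j\le E_0B\Bigr),
\end{equation}
where $\pr^*$ holds the data fixed. If every section is in the pilot, return $\hat p=1$.
\end{enumerate}
\end{procedure}

Step 2 is a least-squares problem with at most $2^d|F_j|$ unknowns. Its normal equations are exactly \eqref{eq:balance}, so a poor pilot estimate can cost power but not validity.

\begin{theorem}[Finite-sample validity]\label{thm:valid}
Suppose the design has independent sections and Assumption~\ref{ass:carry} holds. Under $H_0$, Procedure~\ref{proc:main} satisfies $\pr(\hat p\le\alpha)\le\alpha$ for every $\alpha\in(0,1)$, every $T$, and every array of potential outcomes.
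\end{theorem}

The test is directed at positive effects. Negating the outcomes gives the test in the other direction.

\subsection{The reflection test}

A \emph{reflection design} gives each section either a fixed pattern or its complement, with probability $1/2$ each and independently across sections. A regular design with all $q_k=1/2$ becomes a reflection design once we condition on the switch times inside each section. For these designs, step 4 can be replaced by Fisher's sign-flip calculation,
\begin{equation}\label{eq:flip}
\hat p_R=\pr^*\Bigl(\sum_{j\notin\calP}\xi_jS_j\ge\sum_{j\notin\calP}S_j\Bigr),
\end{equation}
where the $\xi_j$ are independent fair signs. We call the result the \emph{reflection test}. For a balanced regular design, its weights are computed from the conditional design.

\begin{proposition}[Validity of the reflection test]\label{prop:flip}
In a reflection design, given the pilot, the score $S_j$ uses only the pure focal outcomes of section $j$, and changes sign when that section's assignment is complemented with these outcomes held fixed. For any scores with these two properties, $\hat p_R$ is a valid $p$-value.
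\end{proposition}

\runex
A platform records revenue hourly, and a price affects the market for three further hours, so $m=3$. Suppose the price is set by a fair coin every hour. The section CRT with four-hour sections keeps one section in eight and uses its last hour, which is one hour in $32$. One hour in eight is pure, and the reflection test with long sections uses nearly all such hours.

\section{Power analysis}\label{sec:power}

\subsection{The power envelope}

Validity refers to arbitrary fixed potential outcomes. We evaluate power in the model
\begin{equation}\label{eq:model}
Y_t(w)=c(H_t(w))+\frac\tau2\,s_t(w)+\eps_t,
\end{equation}
where the function $c$ is arbitrary and may change with $T$, and the disturbances are independent of the randomization. The total effect is $\tau$. This includes the model $\mu+\sum_{\ell\le m}\beta_\ell w_{t-\ell}+\eps_t$ of \citet[Section 6]{LiuZhong2026}, with $\tau=\sum_\ell\beta_\ell$. The horizon $m$ is fixed. All asymptotic statements concern local alternatives: $\tau=\tau_T\ge0$ with $T\tau^2$ bounded.

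\begin{assumption}[Disturbances]\label{ass:noise}
$\eps_t=\sum_{k}\kappa_k\eta_{t-k}$ with $\sum_k|\kappa_k|<\infty$. The innovations $\eta_t$ are i.i.d.\ with mean zero, variance $\sigma^2$ and finite fourth moment. The spectral density $f(\omega)=\sum_k\operatorname{Cov}(\eps_0,\eps_k)e^{ik\omega}$ is everywhere positive.
\end{assumption}

\begin{assumption}[Design]\label{ass:design}
The design has independent sections with $b\le|A_j|\le3b$, where $b\to\infty$ and $b=o(T^{1/4})$. For some constant $\underline\pi>0$, every history at every focal period has probability zero or at least $\underline\pi$. Both constant histories are possible at no fewer than $\underline\pi T$ focal periods.
\end{assumption}

Assumption~\ref{ass:noise} covers white noise ($\eps_t=\eta_t$) and the AR(1) process $\eps_t=\rho\eps_{t-1}+\eta_t$ with $|\rho|<1$. Assumption~\ref{ass:design} holds, after pooling, for every regular design whose block lengths are $o(T^{1/4})$ and whose probabilities are bounded away from zero and one. Blocks may be shorter than $m$.

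Let $\Gamma$ be the covariance matrix of $(\eps_1,\dots,\eps_T)$. Write $Q_F(v)=v_F^\top\Gamma_F^{-1}v_F$ and $Q=Q_{[T]}$. The \emph{information} of the design is
\begin{equation}\label{eq:info}
I_T=\min_{\text{contrasts }x}\E\,Q(x(W)).
\end{equation}
With $\Phi$ the standard normal distribution function and $z_{1-\alpha}=\Phi^{-1}(1-\alpha)$, put
\[
\Psi(I)=\Phi\bigl(\tau\sqrt I-z_{1-\alpha}\bigr).
\]
We tune Procedure~\ref{proc:main} as follows. Take $M=T^{1/4}$. For each exposure value, place in the pilot the first $\lceil\sqrt T\rceil$ sections in which that value is possible at a focal period, or all such sections if there are fewer. None of these choices uses $c$, $\tau$ or $f$.

\begin{theorem}[The balanced score test attains the envelope]\label{thm:envelope}
Suppose \eqref{eq:model} and Assumptions~\ref{ass:noise} and~\ref{ass:design} hold.
\begin{enumerate}[label=(\alph*)]
\item For every innovation law, $\pr(\hat p\le\alpha)=\Psi(I_T)+o(1)$. In a reflection design the same holds for $\hat p_R$.
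\item If the innovations are Gaussian, every sequence of valid tests satisfies $\E\varphi\le\Psi(I_T)+o(1)$, even if the tests depend on $c$, $\tau$ and $f$.
\end{enumerate}
\end{theorem}

Thus one test is locally asymptotically most powerful at every Gaussian alternative. It also maximizes the worst-case limiting power over innovation laws with a given spectral density.

The information has a closed form in two leading cases. Let $\pi_{1t}$ and $\pi_{0t}$ be the probabilities of the two constant histories at $t$, and define
\begin{equation}\label{eq:lambda}
\lambda_0=(1-\rho)^2,\qquad \lambda_1=\frac{(1-\rho^2)(1+\rho^d)}{d\,(1-\rho^d)}.
\end{equation}

\begin{proposition}[Information of regular designs]\label{prop:closed}
Consider a regular design with a fixed common block length $L$ and treatment probability $q$, and suppose Assumption~\ref{ass:noise} holds.
\begin{enumerate}[label=(\alph*)]
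\item Under white noise, $\sigma^2I_T=\sum_t\pi_{1t}\pi_{0t}/(\pi_{1t}+\pi_{0t})$.
\item Under AR(1) disturbances, with $q=1/2$ and $L>m$,
\[
\frac{4\sigma^2I_T}{T}\to\Bigl(1-\frac d{2L}\Bigr)\lambda_0+\frac d{2L}\lambda_1 .
\]
\end{enumerate}
In both cases, if $q=1/2$, the reflection test has power $\Psi(I_T)+o(1)$.
\end{proposition}

\subsection{The cost of conditioning}

The next definition follows \citet{Basse2019}. It allows random conditioning and allows mixed outcomes to serve as covariates.

\begin{definition}[Conditional randomization test]\label{def:crt}
A CRT consists of a variable $\calC$ generated from $W$ and independent randomization, a set $F\subseteq[T]$, and a test $\varphi(\calC,W,Y_F)$. Both $F$ and $(H_t)_{t\in F}$ must be functions of $\calC$, and $\E[\varphi(\calC,W,y_F)\mid\calC]\le\alpha$ must hold for every fixed $y\in\mathbb R^T$.
\end{definition}

\begin{theorem}[Inefficiency of conditional tests]\label{thm:crt}
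Suppose \eqref{eq:model} holds with Gaussian white noise, and the design is regular with fixed $L$ and $q$.
\begin{enumerate}[label=(\alph*)]
\item If $q=1/2$ and $m=kL$ for an integer $k$, the section CRT of \citet[Procedure 3.1]{LiuZhong2026} has power at most $\Psi\bigl(I_T/(k+1)\bigr)+o(1)$, for every choice of sections and statistic.
\item If $q\ne1/2$ and $m\ge1$, there is a constant $\theta<1$, depending only on $(m,L,q)$, such that every sequence of CRTs has power at most $\Psi(\theta I_T)+o(1)$.
\end{enumerate}
\end{theorem}

Since $I_T$ grows linearly, the test in (a) needs at least $k+1$ times as many periods as ours to reach the same power. The reason for (b) is that keeping two consecutive pure periods across a block boundary reveals that the two blocks agree. When $q\ne1/2$, this is evidence about which treatment they received, and a conditional test cannot use that evidence.

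\subsection{Non-Gaussian innovations}

Normality cannot simply be dropped from Theorem~\ref{thm:envelope}(b). For balanced designs whose blocks outlast the carryover, we can identify the envelope for other innovation laws.

\begin{proposition}[Envelope for a general innovation density]\label{prop:nongauss}
Suppose \eqref{eq:model} holds with stationary AR(1) disturbances whose innovation density has finite Fisher information for location. Let $\mathcal I_k$ be the Fisher information of $\sum_{i=0}^{k-1}\rho^i\eta_i$. For a regular design with $q=1/2$ and fixed $L>m$, put
\[
\iota=\frac14\Bigl\{\Bigl(1-\frac d{2L}\Bigr)(1-\rho)^2\,\mathcal I_1+\frac{(1+\rho^d)^2}{2L}\,\mathcal I_d\Bigr\}.
\]
Every sequence of valid tests has power at most $\Psi(T\iota)+o(1)$. The bound is attained by \eqref{eq:flip} with scores that depend on $\rho$, $c(*)$ and the innovation density.
\end{proposition}

\section{Optimal design}\label{sec:design}

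We now allow any design. In particular, $W_t$ may be drawn from a known law that depends on all earlier assignments and outcomes. Define
\[
I_T^\star=\min_{\text{contrasts }x}\ \max_{w\in\{0,1\}^T}Q(x(w)).
\]

\begin{theorem}[Optimal power over designs and tests]\label{thm:design}
Suppose \eqref{eq:model} and Assumption~\ref{ass:noise} hold.
\begin{enumerate}[label=(\alph*)]
\item With Gaussian innovations, for every $T$, every $\tau\ge0$ and every design, every valid test has power at most $\Psi(I_T^\star)$.
\item For each $\epsilon\in(0,1)$ there are designs that satisfy Assumption~\ref{ass:design} and have $I_T\ge(1-\epsilon)I_T^\star-o(T)$.
\end{enumerate}
\end{theorem}

For AR(1) disturbances the optimum is explicit. Consider two reflection designs with section lengths as in Assumption~\ref{ass:design}. In the \emph{constant design} each pattern is constant. In the \emph{alternating design} each pattern switches after every $m+1$ periods.

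\begin{theorem}[Optimal design under AR(1) disturbances]\label{thm:ar1}
Suppose \eqref{eq:model} and Assumption~\ref{ass:noise} hold with AR(1) disturbances. For all $T$, $m$ and $|\rho|<1$,
\begin{equation}\label{eq:ar1bound}
4\sigma^2I_T^\star\le(T+m)\max\{\lambda_0,\lambda_1\}+1 .
\end{equation}
The constant design has $4\sigma^2I_T/T\to\lambda_0$, and the alternating design has $4\sigma^2I_T/T\to\lambda_1$. Hence the better of the two, analyzed with the reflection test, has power $\Psi(I_T^\star)+o(1)$.
\end{theorem}

Alternation is the better choice exactly when $(1+\rho)(1+\rho^d)>d(1-\rho)(1-\rho^d)$. This means $\rho>0$ for $m=0$, and $\rho>2-\sqrt3$ for $m=1$. Intermediate run lengths, random run lengths and adaptation give no first-order gain over the better of the two designs. The reflection test remains valid if the model is wrong, although its power may suffer, for example under a seasonal cycle of length $2d$.

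\runex
Take $m=3$ and $\rho=0.8$, and measure information by $4\sigma^2I_T/T$. With four-hour blocks and $q=1/2$, the statistic analyzed by \citet[Proposition 6.1]{LiuZhong2026}, with one block per section and $\mu=0$, has information $(1-\rho^2)/4=0.090$. The optimal test for the same design has $0.127$. The alternating design has $0.215$, and under Gaussian innovations no experiment can do better.

\section{Conclusion}\label{sec:conclusion}

For the total-effect null, the highest local power among finite-sample valid tests is given by the least-squares problem \eqref{eq:info}, and a single test attains it without knowledge of the serial dependence. Conditioning generally does not. Under AR(1) disturbances, the best experiment uses one of two simple designs and a sign-flip test.

The optimality results have limits. They are first-order statements for a fixed, correctly specified horizon $m$. We report no simulations, and with few sections the pilot and the bound $B$ may cost appreciable power. For non-Gaussian innovations our optimality is in the worst-case sense, except in the setting of Proposition~\ref{prop:nongauss}, where the optimal scores use the innovation law. We have not determined the envelope for each non-Gaussian law under other designs.

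\begin{thebibliography}{99}\small
\bibitem[Athey et~al.(2018)]{Athey2018} Athey, S., D. Eckles and G. W. Imbens (2018). Exact $p$-values for network interference. \emph{Journal of the American Statistical Association} 113, 230--240.
\bibitem[Basse et~al.(2019)]{Basse2019} Basse, G., A. Feller and P. Toulis (2019). Randomization tests of causal effects under interference. \emph{Biometrika} 106, 487--494.
\bibitem[Bickel(1982)]{Bickel1982} Bickel, P. J. (1982). On adaptive estimation. \emph{Annals of Statistics} 10, 647--671.
\bibitem[Bojinov et~al.(2023)]{Bojinov2023} Bojinov, I., D. Simchi-Levi and J. Zhao (2023). Design and analysis of switchback experiments. \emph{Management Science} 69, 3759--3777.
\bibitem[Brockwell and Davis(1991)]{BD1991} Brockwell, P. J. and R. A. Davis (1991). \emph{Time Series: Theory and Methods}, 2nd ed. Springer.
\bibitem[Gaffke(2005)]{Gaffke2005} Gaffke, N. (2005). Three test statistics for a nonparametric one-sided hypothesis on the mean of a nonnegative variable. \emph{Mathematical Methods of Statistics} 14, 451--467.
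\bibitem[Gao et~al.(2026)]{Gao2026} Gao, C., C. Harshaw, F. S\"avje and Y. Wang (2026). On the impossibility of specification testing of interference models based on exposure mappings. arXiv:2605.09726.
\bibitem[Guo and Liang(2026)]{GuoLiang2026} Guo, W. and T. Liang (2026). Experimental design when N equals one. arXiv:2606.28200.
\bibitem[H\'ajek and \v Sid\'ak(1967)]{HS1967} H\'ajek, J. and Z. \v Sid\'ak (1967). \emph{Theory of Rank Tests}. Academic Press.
\bibitem[Hu(2026)]{Hu2026} Hu, Y. (2026). Spectral design of random-duration switchbacks. arXiv:2609.13698.
\bibitem[Kiefer and Wynn(1984)]{KieferWynn1984} Kiefer, J. and H. P. Wynn (1984). Optimum and minimax exact treatment designs for one-dimensional autoregressive error processes. \emph{Annals of Statistics} 12, 431--450.
\bibitem[Liu and Zhong(2026)]{LiuZhong2026} Liu, J. and L. Zhong (2026). Randomization tests in switchback experiments. arXiv:2602.23257, version of September 20, 2026.
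\bibitem[Matthews(1987)]{Matthews1987} Matthews, J. N. S. (1987). Optimal crossover designs for the comparison of two treatments in the presence of carryover effects and autocorrelated errors. \emph{Biometrika} 74, 311--320.
\bibitem[Ming et~al.(2026)]{Ming2026} Ming, J., A. Ramdas, Y. Shen, R. Wang and I. Waudby-Smith (2026). A triply efficient finite-sample confidence interval for bounded means. arXiv:2607.18661.
\bibitem[Puelz et~al.(2022)]{Puelz2022} Puelz, D., G. Basse, A. Feller and P. Toulis (2022). A graph-theoretic approach to randomization tests of causal effects under general interference. \emph{Journal of the Royal Statistical Society B} 84, 174--204.
\bibitem[Shevtsova(2010)]{Shevtsova2010} Shevtsova, I. G. (2010). An improvement of convergence rate estimates in the Lyapunov theorem. \emph{Doklady Mathematics} 82, 862--864.
\bibitem[Sussman and Airoldi(2017)]{SussmanAiroldi2017} Sussman, D. L. and E. M. Airoldi (2017). Elements of estimation theory for causal effects in the presence of network interference. arXiv:1702.03578.
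\bibitem[Vlassis and Thomas(2026)]{VlassisThomas2026} Vlassis, N. and P. S. Thomas (2026). An exact distribution-free test for means of nonnegative random variables. arXiv:2607.08415.
\bibitem[Wen et~al.(2024)]{Wen2024} Wen, Q., C. Shi, Y. Yang, N. Tang and H. Zhu (2024). Unraveling the interplay between carryover effects and reward autocorrelations in switchback experiments. arXiv:2403.17285.
\bibitem[Yanagi and Sei(2022)]{YanagiSei2022} Yanagi, M. and T. Sei (2022). Improving randomization tests under interference based on power analysis. arXiv:2203.10469.
\bibitem[Zhong(2024)]{Zhong2024} Zhong, L. (2024). Unconditional randomization tests for interference. arXiv:2409.09243.
\end{thebibliography}

\appendix

\section{Proofs of finite-sample validity}

We use the following result \citep[Theorem 1]{VlassisThomas2026}. If $X_1,\dots,X_n$ are independent and nonnegative with $\E X_j\le1$, then $K=\pr^*\{\sum_j(X_j-1)E_j\le E_0\}$ satisfies $\pr(K\le\alpha)\le\alpha$ for all $\alpha\in[0,1]$.

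\begin{proof}[Proof of Theorem~\ref{thm:valid}]
Condition on the pilot assignments. The focal outcomes of a section depend only on that section's assignment. So $\hat c$, $\hat\Gamma$, $B$ and the functions $a_t(\cdot)$ are now fixed, and the scores $S_j$, $j\notin\calP$, are independent.

Adding a function of $H_t$ to coordinate $t$ of a contrast gives another contrast. The first-order conditions in step 2 are therefore \eqref{eq:balance}. Under $H_0$, the variable $[Y_t-\hat c(H_t)]_M$ is a function of $H_t$ for each focal $t$, and hence $\E S_j=0$. Also $|S_j|\le B$. If $B=0$, then $\hat p=1$. Otherwise apply the result above to $X_j=1+S_j/B$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flip}]
Let $\bar w=\one_T-w$. Complementing changes the sign of $s_t$ and permutes the exposure values, so $w\mapsto-x(\bar w)$ is a contrast whenever $x$ is. By strict convexity, the minimizer in step 2 is unique on the support. When the design is invariant under complementing, the minimizer thus satisfies
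\begin{equation}\label{eq:odd}
x(\bar w)=-x(w),\qquad\text{and hence}\qquad x_t=s_t/2\ \text{ at pure periods.}
\end{equation}
It follows that $a(\bar w)=-a(w)$. In a reflection design, a mixed focal exposure identifies the assignment of its section, so $a_t=\E[a_t\mid H_t]=0$ at mixed focal periods. This proves the two properties.

Under $H_0$, the pure focal outcomes are the same under both assignments of a section. Given the pilot, the $S_j$ are therefore fixed numbers multiplied by independent fair signs. Thus $\hat p_R$ is the exact upper-tail probability of $\sum_jS_j$.
\end{proof}

\begin{remark}[A more conservative calibration]
Our conclusions do not depend on the recent theorem quoted above. Suppose $\alpha\le1/2$ and $B>0$. Put $\hat V=\sum_jS_j^2$ and $\epsilon=\min\{\alpha/4,(B^2/T)^{1/4}\}$, and reject when
\[
\textstyle\sum_jS_j>z_{1-\alpha+2\epsilon}\bigl(\hat V^{1/2}+B\epsilon^{-1/2}\bigr)+B\epsilon^{-3/2}.
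\]
Condition on the pilot and let $V=\E\hat V$. If $V^{1/2}<B/\epsilon$, Chebyshev's inequality bounds the null rejection probability by $\epsilon$. Otherwise, the Berry--Esseen theorem with constant below one \citep{Shevtsova2010} gives $\pr(\sum_jS_j>z_{1-\alpha+2\epsilon}V^{1/2})\le\alpha-\epsilon$. Since $\Var\hat V\le B^2V$, we also have $V^{1/2}\le\hat V^{1/2}+B\epsilon^{-1/2}$ with probability at least $1-\epsilon$. This test is therefore valid. It has the power in Theorem~\ref{thm:envelope}(a), by \eqref{eq:clt} below and $B=o_\pr(\sqrt T)$.
\end{remark}

\section{Preliminary lemmas}

The letter $C$ denotes constants that do not depend on $T$. We write $\|\cdot\|$ for the Euclidean or operator norm and $\|\cdot\|_{\mathrm F}$ for the Frobenius norm. The eigenvalues of every $\Gamma_F$ lie in $[\min f,\max f]$. For any fixed matrix $G$,
\begin{equation}\label{eq:quad}
\Var(\eps^\top G\eps)\le C\|G\|_{\mathrm F}^2 .
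\end{equation}
Indeed, this is the usual bound for independent centered variables with finite fourth moments, and $\eps$ is the image of $\eta$ under an operator of norm at most $\sum_k|\kappa_k|$.

\begin{lemma}[Section weights]\label{lem:weights}
Suppose Assumption~\ref{ass:design} holds. Let $G$ be a symmetric matrix indexed by $F_j$, with eigenvalues in a fixed compact subset of $(0,\infty)$. Let $x$ minimize $\E[x^\top G^{-1}x]$ over contrasts restricted to $F_j$, and put $a=G^{-1}x$. Then, on the support of the design,
\[
\|x\|^2+\|a\|^2\le Cb,\qquad\text{and}\qquad \E[a^\top s_{F_j}]/2=\E[x^\top G^{-1}x].
\]
If $x'$ and $a'$ correspond to another such matrix $G'$, then $\E\|a-a'\|^2\le Cb\|G-G'\|^2$.
\end{lemma}

\begin{proof}
Comparison with the contrast $s/2$ gives $\E\|x\|^2\le Cb$. Each $x_t$ is a function of the history, so $x_t^2\le\E x_t^2/\underline\pi$ on the support. This proves the first claim. The second follows from \eqref{eq:balance}, because $x_t-s_t/2$ is a function of $H_t$. For the same reason, $\E[a^\top(x-x')]=\E[a'^\top(x-x')]=0$. Hence
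\[
\E[(x-x')^\top G^{-1}(x-x')]=\E[(x-x')^\top(G'^{-1}-G^{-1})x'].
\]
The Cauchy--Schwarz inequality gives $\E\|x-x'\|^2\le Cb\|G-G'\|^2$, and the last claim follows.
\end{proof}

Put $\bar Q=\sum_jQ_{F_j}$. The next lemma uses a standard smooth-cutoff argument.

\begin{lemma}[Localization]\label{lem:local}
Suppose Assumption~\ref{ass:noise} holds and $b\le|A_j|\le3b$ with $b\to\infty$. There are numbers $\delta_T\to0$ such that, for every contrast $x$, there is a contrast $x'$ satisfying, at every $w$,
\[
\max\{Q(x'),\bar Q(x')\}\le\min\{Q(x),\bar Q(x)\}+\delta_T(\|x\|^2+T).
\]
\end{lemma}

\begin{proof}
Let $n_t$ be the distance from $t$ to the nearer endpoint of its section, and put $\chi_t=\min\{1,(n_t/\sqrt b-1)_+\}$. Then $\chi$ vanishes within $\sqrt b$ of every endpoint, is $b^{-1/2}$-Lipschitz, and equals one at all but $O(T/\sqrt b)$ periods. With products taken coordinatewise, $x'=\chi x+(1-\chi)s/2$ is a contrast. Since $\|(1-\chi)s\|^2=O(T/\sqrt b)$, it suffices to prove the inequality with $\chi x$ in place of $x'$.

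Suppose first that $f$ is the spectral density of a causal autoregression of order $r$. Let $(\phi v)_t=\sum_{k=0}^r\phi_kv_{t-k}$ be the filter that produces innovations of unit variance. For an interval $F$ whose first $r$ periods form $F'$,
\[
Q_F(v)=Q_{F'}(v)+\sum_{t:\,[t-r,t]\subseteq F}(\phi v)_t^2 .
\]
For large $T$, $\chi$ vanishes on the first $m+r$ and the last $r$ periods of each section. Then $Q(\chi x)$ and $\bar Q(\chi x)$ both equal $\|\phi(\chi x)\|^2$, with vectors extended by zero. The Lipschitz bound gives $\|\phi(\chi x)-\chi\,\phi x\|\le Cb^{-1/2}\|x\|$. Finally, $\|\chi\,\phi x\|^2\le\min\{Q(x),\bar Q(x)\}$, because $0\le\chi\le1$ and $\chi_t\ne0$ only if $[t-r,t]$ lies in some $F_j$.

A continuous spectral density is a uniform limit of causal autoregressive ones \citep[Corollary 4.4.2]{BD1991}. Replacing $f$ by a density within a factor $1\pm\epsilon$ of it changes $Q(v)$ and $\bar Q(v)$ by at most $C\epsilon\|v\|^2$. Letting $T\to\infty$ and then $\epsilon\to0$ completes the proof.
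\end{proof}

Let $I^{(j)}=\min_x\E\,Q_{F_j}(x)$. Let $x^\circ$ be the contrast that agrees with the minimizer on each $F_j$ and with $s/2$ elsewhere. Under Assumption~\ref{ass:design}, Lemma~\ref{lem:weights} gives $\|x^\circ\|^2\le CT$ on the support. The minimizer $x$ in \eqref{eq:info} has $\E\|x\|^2\le CT$, by comparison with $s/2$. Applying Lemma~\ref{lem:local} to each of them and taking expectations yields
\begin{equation}\label{eq:additive}
I_T=\sum_jI^{(j)}+o(T).
\end{equation}
Moreover $T/C\le I_T\le CT$. The lower bound holds because $\E x_t^2\ge\underline\pi/2$ at every focal period where both constant histories are possible.

\begin{lemma}[Gaussian comparison]\label{lem:gauss}
Suppose $dP_1/dP_0=\exp\{\tau\sum_{t\le T}u_t\zeta_t-\tau^2\|u\|^2/2\}$ with $\tau\ge0$. Suppose that, for some filtration $(\mathcal G_t)$, $u_t$ is $\mathcal G_{t-1}$-measurable and $\zeta_t$ is $\mathcal G_t$-measurable, and that under $P_0$ the variable $\zeta_t$ is standard normal and independent of $\mathcal G_{t-1}$. If a $\mathcal G_T$-measurable test has $\E_0\varphi\le\alpha$, then for every $v>0$,
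\[
\E_1\varphi\le\Psi(v)+P_1(\|u\|^2>v).
\]
\end{lemma}

\begin{proof}
Put $u_t'=u_t\one\{\sum_{k\le t}u_k^2\le v\}$. Adjoin an independent standard normal $\zeta_{T+1}$, with $u'_{T+1}=(v-\sum_{t\le T}u_t'^2)^{1/2}$. For $Z=\sum_{t\le T+1}u_t'\zeta_t$, successive conditioning gives $\E_0e^{\lambda Z-\lambda^2v/2}=1$ for all real $\lambda$. Thus $Z\sim N(0,v)$ under $P_0$.

Let $\Lambda=e^{\tau Z-\tau^2v/2}$. On $\{\|u\|^2\le v\}$ we have $\E_0[\Lambda\mid\mathcal G_T]=dP_1/dP_0$. Therefore $\E_1[\varphi\one\{\|u\|^2\le v\}]\le\E_0[\varphi\Lambda]$, which is at most $\Psi(v)$ by the Neyman--Pearson lemma.
\end{proof}

We apply this as follows. Given a contrast $x$, let $P_1$ be the law of the data under \eqref{eq:model} with Gaussian disturbances. Let $P_0$ be their law when $\tau x_t(w)$ is subtracted from $Y_t(w)$. For each realization of $\eps$, the new array satisfies Assumption~\ref{ass:carry} and $H_0$, so a valid test has $\E_0\varphi\le\alpha$.

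Write $\Gamma=KK^\top$ with $K$ lower triangular. Take $u=K^{-1}x(W)$, let $\zeta=K^{-1}\eps$ under $P_0$, and let $\mathcal G_t$ be generated by the assignments through $t+1$ and the outcomes through $t$. The assignment probabilities cancel from the likelihood ratio, even for an adaptive design, and the hypotheses of the lemma hold. Hence, for every design and every valid test,
\begin{equation}\label{eq:twopoint}
\E\varphi\le\Psi(v)+\pr\{Q(x(W))>v\}.
\end{equation}

\section{Proof of Theorem~\ref{thm:envelope}}

\subsection{The upper bound}

The variable $\bar Q(x^\circ(W))$ is a sum of independent terms, each at most $Cb$. Its variance is $O(Tb)=o(T^2)$, and its mean is $I_T+o(T)$ by \eqref{eq:additive}. Lemma~\ref{lem:local} therefore gives a contrast $x'$ with $Q(x'(W))\le I_T+o_\pr(T)$. Apply \eqref{eq:twopoint} with $v=I_T+\epsilon T$ and let $\epsilon\downarrow0$. Since $T\tau^2$ is bounded, this proves (b).

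\subsection{Power of the procedure}

\paragraph{Step 1: the pilot.}
There are at most $2^d\lceil\sqrt T\rceil$ pilot sections, so they contain $o(T)$ periods. Call an exposure value \emph{relevant} if it is possible at a focal period outside the pilot. Each relevant value is possible in at least $\sqrt T$ pilot sections. Hence $N\ge(b-m)\sqrt T$, and with probability tending to one each relevant value is observed at least $\underline\pi\sqrt T/2$ times in the pilot.

Restrict vectors to the pilot focal periods, and let $\Pi$ be the orthogonal projection onto the span of the exposure indicators. It has rank at most $2^d$ and is independent of $\eps$, so $\E\|\Pi\eps\|^2\le C$. Also $\|\tau s\|\le C$. Since $(\hat c-c)(H)=\Pi(\eps+\tau s/2)$, we get
\[
\delta:=\max_{h\text{ relevant}}|\hat c(h)-c(h)|=O_\pr(T^{-1/4}).
\]
The same bounds show that the pilot residual vector differs from $\eps$ by $O_\pr(1)$ in norm.

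Let $\tilde f$ be $\hat f$ computed with $\eps$ in place of the residuals, and put $\bar f=\E\tilde f$. Then $\bar f-1/T$ is an average of Fej\'er means of $f$ of order at least $b-m$, so $\bar f\to f$ uniformly. The function $\tilde f$ has at most $6b$ nonzero Fourier coefficients, each with variance at most $C/N$ by \eqref{eq:quad}. Hence $\sup|\tilde f-\bar f|=O_\pr(b/\sqrt N)$. By the Cauchy--Schwarz inequality, $\sup|\hat f^{1/2}-\tilde f^{1/2}|=O_\pr(\sqrt{b/N})$. Together,
\begin{equation}\label{eq:frate}
\Delta:=\sup_\omega|\hat f-\bar f|=O_\pr(b^{1/2}T^{-1/4}),\qquad\text{so}\qquad b\Delta^2=o_\pr(1).
\end{equation}

\paragraph{Step 2: conditional moments.}
Let $\calF$ be generated by the disturbances and the pilot assignments, and write $\E_\calF$ for the conditional expectation. From now on, sums are over $j\notin\calP$, and a subscript $j$ restricts a vector or matrix to $F_j$. Given $\calF$, the scores are independent.

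The fourth moment gives $\max_t|\eps_t|=o_\pr(T^{1/4})$. So there is an $\calF$-measurable event, of probability tending to one, on which $\hat f$ lies between $f/2$ and $2f$ and no possible assignment activates the clipping. We work on this event. There, Lemma~\ref{lem:weights} gives $B\le CbM=o(\sqrt T)$, and
\[
S_j=a_j^\top\{\eps_j+(c-\hat c)(H_j)+\tau s_j/2\}.
\]
By \eqref{eq:balance} and Lemma~\ref{lem:weights}, $\E_\calF S_j$ equals $\tau$ times the minimum in step 2 of the procedure. Since $\hat f/f\to1$ uniformly in probability, that minimum is $\{1+o_\pr(1)\}I^{(j)}$, uniformly in $j$. The pilot contributes $o(T)$ to \eqref{eq:additive}. Therefore
\begin{equation}\label{eq:mean}
\sum_j\E_\calF S_j=\tau\{I_T+o_\pr(T)\},\qquad \sum_j(\E_\calF S_j)^2\le C\tau^2Tb=o(T).
\end{equation}

Let $\bar a_j$ be the weights computed from the nonrandom density $\bar f$, with covariance matrix $\bar\Gamma$. Lemma~\ref{lem:weights}, Step 1 and $\|\eps\|^2=O_\pr(T)$ give
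\[
\sum_j\E_\calF(S_j-\bar a_j^\top\eps_j)^2\le Cb\Delta^2\|\eps\|^2+CTb(\delta^2+\tau^2)=o_\pr(T).
\]
Next, $\sum_j\E_\calF(\bar a_j^\top\eps_j)^2=\eps^\top G\eps$, where $G$ is the nonrandom block-diagonal matrix with blocks $\E[\bar a_j\bar a_j^\top]$. Each block is positive semidefinite with trace at most $Cb$, so $\|G\|_{\mathrm F}^2\le CTb=o(T^2)$. The mean of $\eps^\top G\eps$ is
\[
\sum_j\E[\bar a_j^\top\Gamma_j\bar a_j]=\{1+o(1)\}\sum_j\E[\bar a_j^\top\bar\Gamma_j\bar a_j]=I_T+o(T).
\]
By \eqref{eq:quad} and the triangle inequality,
\begin{equation}\label{eq:second}
\sum_j\E_\calF S_j^2=I_T+o_\pr(T).
\end{equation}

\paragraph{Step 3: the $p$-values.}
We have $|S_j|\le B=o(\sqrt T)$ and $I_T\ge T/C$. The Berry--Esseen theorem, applied given $\calF$ with \eqref{eq:mean} and \eqref{eq:second}, yields the first statement in
\begin{equation}\label{eq:clt}
\frac{\sum_jS_j}{\sqrt{I_T}}-\tau\sqrt{I_T}\Rightarrow N(0,1),\qquad \frac{\sum_jS_j^2}{I_T}\xrightarrow{\ \pr\ }1 .
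\end{equation}
The second holds because the conditional variance of $\sum_jS_j^2$ is at most $B^2\sum_j\E_\calF S_j^2=o_\pr(T^2)$.

Given the data, $\sum_jE_jS_j-E_0B$ has mean $\sum_jS_j-B$ and variance $\sum_jS_j^2+B^2$. Its Lyapunov ratio is at most $CB/(\sum_jS_j^2)^{1/2}=o_\pr(1)$. A second use of the Berry--Esseen theorem gives
\[
\hat p=\Phi\Bigl(-\sum_jS_j\big/\sqrt{I_T}\Bigr)+o_\pr(1).
\]
The same argument applied to $\sum_j\xi_jS_j$ gives the same expansion for $\hat p_R$. With \eqref{eq:clt}, this proves (a). \qed

\section{Proofs of the remaining power results}

Let $U=\{t:s_t\ne0\}$ be the set of pure periods, and put $U_j=U\cap F_j$. We use two identities. The first holds for any covariance matrix: for $U'\subseteq F$,
\begin{equation}\label{eq:schur}
\min\{Q_F(v):v_{U'}=s_{U'}\}=Q_{U'}(s).
\end{equation}
In a reflection design, the mixed coordinates of a contrast can be chosen separately for the two assignments of a section. So \eqref{eq:odd} and \eqref{eq:schur} give
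\begin{equation}\label{eq:reflinfo}
I^{(j)}=Q_{U_j}(s)/4 .
\end{equation}

The second identity concerns AR(1) disturbances. Suppose that successive elements of a nonempty set $U'\subseteq U$ are either adjacent with the same sign ($n_0$ times) or $d$ apart with opposite signs ($n_1$ times). The $d$-step prediction error has variance $\sigma^2(1-\rho^{2d})/(1-\rho^2)$, and $(1+\rho^d)^2(1-\rho^2)/(1-\rho^{2d})=d\lambda_1$. The Markov factorization of the Gaussian quadratic form therefore gives
\begin{equation}\label{eq:markov}
\sigma^2Q_{U'}(s)=1-\rho^2+n_0\lambda_0+n_1d\lambda_1 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:closed}]
Under white noise, \eqref{eq:info} separates over periods. The mixed values are zero, and $\min_y\{\pi_{1t}(1-y)^2+\pi_{0t}y^2\}=\pi_{1t}\pi_{0t}/(\pi_{1t}+\pi_{0t})$. This proves (a).

For (b), the argument for \eqref{eq:odd} applies to \eqref{eq:info}, so \eqref{eq:schur} gives $I_T\ge\E\,Q_U(s)/4$. Since $L\ge d$, each switch is followed by exactly $d-1$ mixed periods, with a pure period on each side. By the Markov property, the minimizer $v$ in \eqref{eq:schur} depends at a mixed period only on the direction of the switch and the time since it occurred. These are functions of the history, so $v/2$ is a contrast and equality holds. Now use \eqref{eq:markov}, with $\E n_1=T/(2L)+O(1)$ and $n_0=T-1-dn_1$.

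Finally let $q=1/2$, and condition on the switch times inside the sections. By \eqref{eq:additive} and \eqref{eq:reflinfo}, the conditional design has information $\sum_jQ_{U_j}(s)/4+o(T)$. The terms are independent and at most $Cb$. In both cases, the formulas above show that their sum has mean $I_T+o(T)$. So the sum is $I_T+o_\pr(T)$, and the conditional design satisfies Assumption~\ref{ass:design}, for a fixed $\underline\pi$, with probability tending to one. Apply Theorem~\ref{thm:envelope}(a) along such realizations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crt}]
For a CRT, the set $F^*=F\cap U$ is a function of $\calC$. Let $y_t$ be any functions of $\calC$. Compare the law of $(\calC,W,Y_F)$ under \eqref{eq:model} with the law obtained by subtracting $\tau(W_t-y_t)$ from $Y_t$ for $t\in F^*$. Since $s_t/2=W_t-1/2$ at pure periods, $Y_F$ is then a function of $\calC$ and $\eps$. By Definition~\ref{def:crt}, the rejection probability under the second law is at most $\alpha$. Lemma~\ref{lem:gauss}, with $\mathcal G_0$ generated by $(\calC,W)$, gives
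\begin{equation}\label{eq:crtbound}
\E\varphi\le\Psi(v)+\pr\Bigl\{\sum_{t\in F^*}(W_t-y_t)^2>\sigma^2v\Bigr\}.
\end{equation}

(a) For $t>m$, the history meets exactly $k+1$ blocks, so $4\sigma^2I_T=2^{-k}T+O(1)$. Take $y_t=1/2$, which makes the sum in \eqref{eq:crtbound} equal to $|F^*|/4$. A section of $r\ge k+1$ blocks contributes $(r-k)L$ periods with probability $2^{1-r}$, and none otherwise. Since $i2^{1-i}\le1$ for integers $i\ge1$, its expected contribution is at most $2^{-k}L\le2^{-k}rL/(k+1)$. The contributions are independent, with bounded variances. Hence $|F^*|\le2^{-k}T/(k+1)+O_\pr(\sqrt T)$, and \eqref{eq:crtbound} gives the claim.

(b) Let $\bar\pi_t=\pi_{1t}/(\pi_{1t}+\pi_{0t})$, and let $\mathcal B$ be the set of periods $t<T$ that end a block. For a small $\epsilon$ with the sign of $2q-1$ and for $A\subseteq[T]$, define
\[
y_t(A)=\bar\pi_t+\epsilon\one\{t\in\mathcal B,\ t+1\in A\},\qquad R(A)=\sum_{t\in A}\{W_t-y_t(A)\}^2 .
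\]
The $\bar\pi_t$ lie in $[\pi_*,1-\pi_*]$ for some $\pi_*>0$ depending only on $(m,q)$. Adding $t$ to $A$ adds a term of size at least $(\pi_*-|\epsilon|)^2$. It changes no other term except that for $t-1$, which moves by at most $2|\epsilon|+\epsilon^2$. For small $|\epsilon|$, $R$ is therefore increasing in $A$, and $R(F^*)\le R(U)$.

Because $m\ge1$, a pure period $t$ is followed by a pure period exactly when $W_{t+1}=W_t$. For $t\in\mathcal B$, this gives
\[
\E[\one\{t,t+1\in U\}(W_t-\bar\pi_t)]
=\pi_{1t}q(1-\bar\pi_t)-\pi_{0t}(1-q)\bar\pi_t
=(2q-1)\frac{\pi_{1t}\pi_{0t}}{\pi_{1t}+\pi_{0t}} .
\]
By Proposition~\ref{prop:closed}(a),
\[
\E R(U)\le\sigma^2I_T-\sum_{t\in\mathcal B}\Bigl\{2\epsilon(2q-1)\frac{\pi_{1t}\pi_{0t}}{\pi_{1t}+\pi_{0t}}-\epsilon^2\Bigr\}.
\]
For a small fixed $|\epsilon|$, each summand exceeds a positive constant, and $|\mathcal B|=T/L-1$. The variable $R(U)$ is a sum of bounded terms with a fixed range of dependence, so its variance is $O(T)$. Thus $R(U)\le\theta\sigma^2I_T$ with probability tending to one, for some $\theta<1$ depending only on $(m,L,q)$. Apply \eqref{eq:crtbound} with $y_t=y_t(F^*)$.
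\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nongauss}]
Let $t_0<t_1<\cdots$ be the pure periods. The gaps $k_i=t_i-t_{i-1}$ are $1$ or $d$. Put
\[
R_i=\{Y_{t_i}-c(*)\}-\rho^{k_i}\{Y_{t_{i-1}}-c(*)\},\qquad u_i=(s_{t_i}-\rho^{k_i}s_{t_{i-1}})/2 .
\]
Given $W$, the $R_i$ are independent with densities $p_{k_i}(\cdot-\tau u_i)$, where $p_k$ is the density of $\sum_{i<k}\rho^i\eta_i$. Counting switches as above gives $\sum_iu_i^2\mathcal I_{k_i}=T\iota+o_\pr(T)$.

We construct a random array satisfying $H_0$. Give period $t$ the outcome $c(*)+\eps_t$ under both constant histories. For each block boundary and each direction of switch, draw the $d-1$ mixed outcomes from their conditional law under \eqref{eq:model} given the two adjacent pure outcomes. Make these draws conditionally independent. A mixed history identifies the boundary and the direction, so the array is well defined on the support of the design. Extend it arbitrarily to other histories.

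By the Markov property, the conditional law of the mixed outcomes given $W$ and the pure outcomes is the same under this null as under \eqref{eq:model}. The likelihood ratio is therefore $\prod_ip_{k_i}(R_i-\tau u_i)/p_{k_i}(R_i)$, times a factor for $Y_{t_0}$ that tends to one in probability. Let $\ell_k=-p_k'/p_k$. For independent location models with finite Fisher information and bounded coefficients $u_i$, local asymptotic normality holds \citep[Section VI.2]{HS1967}. Applied given $W$, it shows that under the null the log likelihood ratio is
\[
\tau Z_T-\tau^2T\iota/2+o_\pr(1),\qquad Z_T=\sum_iu_i\ell_{k_i}(R_i),\qquad Z_T/\sqrt{T\iota}\Rightarrow N(0,1).
\]
The Neyman--Pearson lemma gives the upper bound.

For attainment, take sections as in Assumption~\ref{ass:design} and no pilot. Let $S_j$ be the sum of the terms of $Z_T$ with $t_{i-1},t_i\in F_j$. These scores have the properties in Proposition~\ref{prop:flip}, so the test is valid. Only $O(T/b)$ terms are omitted, so $\sum_jS_j=Z_T+o_\pr(\sqrt T)$ under the null just constructed. Given $W$, the variables $S_j^2/b$ are independent. They are uniformly integrable, as one sees by splitting $\ell_k(R_i)$ into a bounded centered part and a part with small variance. Hence $\sum_jS_j^2=T\iota+o_\pr(T)$ and $\max_j|S_j|=o_\pr(\sqrt T)$. It follows that $\hat p_R=\Phi(-Z_T/\sqrt{T\iota})+o_\pr(1)$. Le Cam's third lemma gives the power $\Psi(T\iota)+o(1)$.
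\end{proof}

\section{Proofs for the optimal design}

\begin{proof}[Proof of Theorem~\ref{thm:design}]
For (a), apply \eqref{eq:twopoint} with $v=I_T^\star$ and the contrast that attains $I_T^\star$.

For (b), take sections with $b=\lceil T^{1/5}\rceil$ and put $I^{\star(j)}=\min_x\max_wQ_{F_j}(x(w))$. The function $(P,x)\mapsto\E_PQ_{F_j}(x(W))$ is linear in the law $P$ of the section's assignment, which ranges over a simplex, and convex in $x$. By the minimax theorem, some law $P_j$ has $\min_x\E_{P_j}Q_{F_j}(x)=I^{\star(j)}$. Assign the sections independently, using $P_j$ with probability $1-\epsilon$ and the uniform law otherwise. Assumption~\ref{ass:design} holds with $\underline\pi=\epsilon2^{-d}$, and $I^{(j)}\ge(1-\epsilon)I^{\star(j)}$.

Now join the contrasts that attain the $I^{\star(j)}$, using $s/2$ outside the focal periods. The result satisfies $\|x(w)\|^2\le CT$ and $\bar Q(x(w))\le\sum_jI^{\star(j)}$ for all $w$. Lemma~\ref{lem:local} gives $I_T^\star\le\sum_jI^{\star(j)}+o(T)$, and \eqref{eq:additive} completes the proof.
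\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ar1}]
By \eqref{eq:reflinfo} and \eqref{eq:markov}, $4\sigma^2I^{(j)}$ equals $|A_j|\lambda_0+O(1)$ in the constant design and $|A_j|\lambda_1+O(1)$ in the alternating design. Both designs satisfy Assumption~\ref{ass:design}, so \eqref{eq:additive} gives the two limits. Since $I_T\le I_T^\star$, the last claim follows from \eqref{eq:ar1bound} and Theorem~\ref{thm:envelope}(a).

It remains to prove \eqref{eq:ar1bound}. We must find a function $y_t$ of the history, equal to $s_t$ at pure periods, such that for every $w$ the quantity
\[
4\sigma^2Q(y/2)=(1-\rho^2)y_1^2+\sum_{t=2}^T(y_t-\rho y_{t-1})^2
\]
is at most the right side of \eqref{eq:ar1bound}. If $\rho\le0$, take $y=s$; each summand is then at most $(1-\rho)^2=\lambda_0$. Assume from now on that $0<\rho<1$.

\paragraph{Step 1: the cost of one transition.}
Define the cost of a step from $y$ to $y'$ by
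\[
D(y,y')=\tfrac12\{(y'-\rho y)^2+(y-\rho y')^2\}.
\]
It is unchanged if the arguments are exchanged or both negated. For $0\le k\le d$, put
\[
\gamma_k=\frac{\rho^{d-k}-\rho^k}{1-\rho^d}.
\]
These numbers increase from $-1$ to $1$ and satisfy $\gamma_{d-k}=-\gamma_k$. Direct calculation gives
\[
D_k:=D(\gamma_{k-1},\gamma_k)=\frac{(1-\rho^2)^2}{2(1-\rho^d)^2}\bigl\{\rho^{2(d-k)}+\rho^{2(k-1)}\bigr\},\qquad \sum_{k=1}^dD_k=d\lambda_1 .
\]
The sequence $D_k$ is convex and symmetric about $(d+1)/2$. It is therefore nondecreasing from $k_0=\lfloor d/2\rfloor+1$ onward. Let $\nu_k=1$ for $k\ge k_0$, except that $\nu_{k_0}=1/2$ when $d$ is odd. By symmetry, the $\nu$-weighted mean of $D_{k_0},\dots,D_d$ is $\lambda_1$. By monotonicity,
\begin{equation}\label{eq:partial}
\sum_{k=k_0}^n\nu_kD_k\le\lambda_1\sum_{k=k_0}^n\nu_k\qquad(k_0\le n\le d).
\end{equation}

\paragraph{Step 2: the contrast.}
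A \emph{run} is a maximal interval on which $w$ is constant. A run is \emph{dominant} at $t$ if it occupies $k\ge k_0$ of the periods $t-m,\dots,t$. At most one run is dominant at a time. Set $y_t=\gamma_k$ if a treated run is dominant, $y_t=-\gamma_k$ if a control run is dominant, and $y_t=0$ if no run is. This is a function of the history and equals $s_t$ at pure periods.

Fix $w$ and extend it by $w_t=w_T$ for $t>T$, so that $y_1^2=y_{T+m}^2=1$. The differences $(y_t-\rho y_{t-1})^2-D(y_{t-1},y_t)=(1-\rho^2)(y_t^2-y_{t-1}^2)/2$ telescope. Hence
\begin{equation}\label{eq:steps}
4\sigma^2Q(y/2)\le1-\rho^2+\sum_{t=2}^{T+m}D(y_{t-1},y_t).
\end{equation}

\paragraph{Step 3: charging steps to runs.}
Consider a run of length $\ell\ge k_0$, and let $n=\min\{\ell,d\}$. Its overlap with the moving window rises one unit at a time to $n$, stays there for a while, and then falls one unit at a time. Its \emph{ascent} consists of the step at which it becomes dominant and the steps that raise the overlap to $k_0+1,\dots,n$. Its \emph{descent} is defined in the same way in reverse. Within the range of \eqref{eq:steps}, the first run has only a descent and the last only an ascent, both with $n=d$. If $w$ is constant, there are neither. A step between overlaps $k-1$ and $k$, with $k>k_0$, costs $D_k$. It remains to examine the step at which dominance begins or ends.

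If $d$ is even, the run occupies exactly half of the window just before it becomes dominant, and again just after it ceases to be. No other run is dominant at those times. The step moves between $0=\gamma_{k_0-1}$ and $\pm\gamma_{k_0}$, costs $D_{k_0}$, and belongs to this run alone.

If $d$ is odd, then $\gamma_{k_0-1}=-\gamma_{k_0}$ and $D_{k_0}=(1+\rho)^2\gamma_{k_0}^2$. A step at which one run replaces another as dominant costs at most $D_{k_0}$. We give each run half of the step and half of its cost. A step between $0$ and $\pm\gamma_{k_0}$ costs $(1+\rho^2)\gamma_{k_0}^2/2\le D_{k_0}/2$. We give the run half of the step and all of its cost.

In either case, each ascent or descent receives $\sum_{k=k_0}^n\nu_k$ steps and a cost of at most $\sum_{k=k_0}^n\nu_kD_k$, and no step is used more than once in total. By \eqref{eq:partial}, these steps cost at most $\lambda_1$ on average. Leftover half-steps cost nothing. Every other step has $y_t=y_{t-1}$ and costs $(1-\rho)^2y_t^2\le\lambda_0$. The sum in \eqref{eq:steps} is therefore at most $(T+m-1)\max\{\lambda_0,\lambda_1\}$, which proves \eqref{eq:ar1bound}.
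\end{proof}

\end{document}
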